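\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition*}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}

\title{Calibrated Probabilistic Models for Integration Error\\ under Correlated Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integrals against an intractable distribution are usually computed from the correlated output of a Markov chain. Dirichlet process models for the resulting numerical error treat this output as independent, so their credible intervals can have the wrong width. We place the Dirichlet process instead on the law of a \emph{tour}, a finite run of samples whose endpoints are unobserved. On a continuous space the posterior is explicit. We prove that it satisfies a Bernstein--von Mises theorem, in total variation and with the long-run covariance, for every stationary sequence that obeys the invariance principle with convergent variances. The prior is fixed, and there is no condition on smoothness, dimension or mixing rate. For reversible chains the theorem holds exactly when the asymptotic variance is finite. Under fast mixing the coverage error is $O(n^{-1/2+\epsilon})$. Calibration is also established on finite spaces, where the tours must be learned, and for integrands modelled by a Gaussian process.
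\end{abstract}

\section{Motivation: Error Assessment for Correlated Samples}

Predictions from a fitted computer model take the form
\[
p_0(f)=\int f(x)\,p_0(\dd x),
\]
where $f$ is an output of the model and $p_0$ is a distribution over its inputs. Typically $p_0$ can be reached only through the output $X=(x_1,\dots,x_n)$ of Markov chain Monte Carlo (MCMC). A probabilistic numerical method reports its uncertainty about the integral as a posterior distribution. To be of use in model assessment, that posterior should be \emph{calibrated}: its credible intervals should contain $p_0(f)$ with the stated frequency.

Bayesian quadrature \cite{OHagan,Briol} provides a posterior when $p_0$ is known. Oates, Niederer, Lee, Briol and Girolami \cite{Oates} removed this requirement by modelling the distribution as a Dirichlet process (DP) mixture. They proved consistency at the rate $n^{-1/4+\epsilon}$, for independent draws from a normal mixture on the line. They left open correlated samples, theory in several dimensions, and coverage. Correlation calls for a different model. The error of an MCMC average depends on the autocorrelations of the output, and a posterior built on independent draws is unchanged when the output is shuffled. A prior on the transition kernel is one remedy, but that kernel is high-dimensional and often singular, and the recorded output need not be Markov.

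Our first contribution is to identify a fixed prior that accounts for correlation without modelling the kernel. It is a DP on finite runs of samples, and its posterior turns out to divide the output into about $\sqrt n$ random blocks. Our second and main contribution is to prove that this posterior is calibrated, on any state space, under essentially the conditions of the central limit theorem (CLT) itself. For reversible samplers the condition is necessary as well as sufficient. Our third contribution is to bound the coverage error by $n^{-1/2+\epsilon}$, close to the Berry--Esseen rate available when the variance is known. Our fourth is to prove calibration on finite spaces, where the posterior has no closed form.

The prior is not new. On a finite alphabet it is the unigram word segmentation model of Goldwater, Griffiths and Johnson \cite{GGJ}. Tours are the basis of regenerative MCMC \cite{MTY} and of the regenerative bootstrap \cite{BC}, which locate them by means of a minorisation condition. Blocks of random length come from the stationary bootstrap \cite{PR}, and Bayesian forms of block resampling appear in \cite{CM,GC}. For strongly mixing sequences, the frequentist block bootstrap is known to be consistent under conditions like ours \cite{Radulovic,TPN}.

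The Bernstein--von Mises theorems known to us for dependent data concern more structured models. Examples are parametric Markov chains \cite{BKP}, diffusions \cite{NR}, and Gaussian time series analysed with Whittle's likelihood \cite{KMMT}. Within probabilistic numerics, such theorems were recently obtained for differential equations under independent noise \cite{GW}. To our knowledge, no prior has been shown to be calibrated over a class containing all reversible samplers with finite asymptotic variance.

Section \ref{sec:model} presents the model and the general theorems. Section \ref{sec:results} treats reversible samplers, finite spaces and expensive integrands, and Section \ref{sec:discussion} discusses limitations. Proofs are in the Supplemental Text.

\section{Probabilistic Models for Monte Carlo Error}\label{sec:model}

Let $\Omega$ be a standard Borel space and let $f:\Omega\to\R^q$ be measurable. Write
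\[
y=f-p_0(f),\qquad y_t=y(x_t),\qquad S_m=\sum_{t=1}^m y_t,\qquad \bar f_n=\frac1n\sum_{t=1}^n f(x_t).
\]
The symbol $p$ denotes the random distribution that models $p_0$, and $\Pi_n$ denotes the posterior given $X$. We say that the \emph{Bernstein--von Mises (BvM) property} holds with covariance $\Sigma$ if $S_n/\sqrt n$ converges weakly to $\mathrm N(0,\Sigma)$ and
\begin{equation}\label{eq:bvm}
\big\|\Pi_n\big(\sqrt n\,(p(f)-\bar f_n)\in\cdot\,\big)-\mathrm N(0,\Sigma)\big\|_{\mathrm{TV}}\to0\quad\text{in probability.}
\end{equation}
Equal-tailed credible intervals at every level then have asymptotically exact coverage. The integrand is treated as known until Section \ref{sec:gp}.

\subsection{Independent Samples}

If $p$ has a DP prior and the $x_t$ are modelled as independent draws from $p$, the posterior is again a DP \cite{Ferguson}. Apart from a small prior term, it gives the samples independent exponential weights and normalises them \cite{Rubin}. For independent data it satisfies a BvM theorem with covariance $p_0(yy^\top)$ \cite{Lo,RvdV}. For correlated ergodic data the posterior has this same limit, whereas the error of $\bar f_n$ is governed by the long-run covariance $\lim_m m^{-1}\E[S_mS_m^\top]$.

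\subsection{Correlated Samples}

\paragraph{A Dirichlet Process on Tours}
A \emph{tour} is a finite non-empty sequence $w=(w_1,\dots,w_{|w|})$ in $\Omega$. Write $w(f)=\sum_i f(w_i)$. Fix $\alpha>0$, $\rho\in(0,1)$ and a distribution $\nu$ on $\Omega$ with $\nu(|f|)<\infty$. Let $H$ be the law of a tour that has length $k$ with probability $\rho(1-\rho)^{k-1}$ and has independent entries drawn from $\nu$. The model is
\[
G\sim\mathrm{DP}(\alpha,H),\qquad W_1,W_2,\ldots\mid G\stackrel{\text{iid}}{\sim}G,\qquad (x_1,x_2,\dots)=W_1W_2\cdots,
\]
where the tours are concatenated and their boundaries are not observed. The distribution of interest is the long-run distribution of this sequence,
\begin{equation}\label{eq:p}
p(f)=\frac{\int w(f)\,G(\dd w)}{\int|w|\,G(\dd w)}.
\end{equation}
The excluded value $\rho=1$ gives the ordinary DP model.

\paragraph{The Posterior}
Let $a$ be the number of tours that begin at or before time $n$. They divide $\{1,\dots,n\}$ into consecutive blocks $B_1,\dots,B_a$, of lengths $L_1,\dots,L_a$. The last tour may continue past time $n$, and we call its unobserved part $R$ the \emph{overshoot}. Since $a$ is a stopping time, conjugacy shows that, given $W_1,\dots,W_a$,
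\begin{equation}\label{eq:rep}
p(f)\ \stackrel{d}{=}\ \frac{\sum_{j\le a}E_j\,W_j(f)+\Gamma(f)}{\sum_{j\le a}E_j\,|W_j|+\Gamma(1)}.
\end{equation}
Here the $E_j$ are independent standard exponentials, and $\Gamma(f)$ is the integral of $w(f)$ against an independent gamma process with intensity $\alpha H$. The law of $\Gamma$ does not depend on $n$, and $\E\,\Gamma(|f|)=\alpha\nu(|f|)/\rho$.

It remains to find the posterior of the tours. Put $\vartheta=\alpha\rho/(1-\rho)$ and let $(s)_k$ denote the rising factorial.

\begin{proposition*}
Suppose that $\nu$ is non-atomic. On the set where $x_1,\dots,x_n$ are distinct, a version of the posterior is as follows:
\begin{enumerate}
\item $\Pi_n(a=k+1)\propto\binom{n-1}{k}\vartheta^k/(\alpha+1)_k$ for $0\le k\le n-1$.
\item Given $a$, the cuts between blocks are a uniformly chosen set of $a-1$ of the $n-1$ possible positions.
\item Independently, $R$ has length $k\ge0$ with probability $\rho(1-\rho)^k$, and has independent entries drawn from $\nu$.
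\end{enumerate}
For each $\epsilon>0$ there is $c>0$ such that $\Pi_n(|a/\sqrt{\vartheta n}-1|>\epsilon)\le e^{-c\sqrt n}$ for large $n$.
\end{proposition*}

There are roughly $n^k/k!$ ways to make $k$ cuts, and the DP charges roughly $1/k!$ for $k$ distinct tours. These effects balance at $k$ of order $\sqrt n$. Thus the customary number of batches in MCMC output analysis arises from Bayes' rule, with a prior that does not involve $n$. Once the cumulative sums of $f(x_t)$ are stored, a posterior draw needs only about $\sqrt{\vartheta n}$ block sums, together with the terms $R$ and $\Gamma$. These two terms vanish in the limit $\alpha\to0$, $\rho\to1$ with $\vartheta$ fixed.

\paragraph{Repeated Values}
A rejected Metropolis proposal repeats a value, which the model would misread as a repeated tour. To prevent this, attach an independent uniform \emph{mark} to each sample and replace $\nu$ by $\nu\otimes\mathrm{Unif}[0,1]$. The Proposition then applies to any output and any $\nu$, and the posterior of $p(f)$ does not depend on the marks.

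Theorems \ref{thm:main}--\ref{thm:rev} refer to this posterior. It is the only version, up to null sets, when the law of $X$ has a density with respect to $\nu^{\otimes n}$. Otherwise it is a choice of version, as is the conjugate formula for the ordinary DP. Corollary \ref{cor:mh} and Theorem \ref{thm:finite} dispense with both the marks and this choice.

\paragraph{Theoretical Analysis}
Our main result does not assume that the data come from the model, or that they regenerate.

\begin{theorem}\label{thm:main}
Let $(x_t)$ be stationary with marginal $p_0$, and let $p_0(|f|^2)<\infty$. Suppose that, for a positive definite matrix $\Sigma$:
\begin{enumerate}
\item The finite-dimensional distributions of $(m^{-1/2}S_{\lfloor mt\rfloor})_{t\ge0}$ converge to those of Brownian motion with covariance $\Sigma$.
\item $m^{-1}\E|S_m|^2\to\operatorname{tr}\Sigma$.
\end{enumerate}
Then, for every $\alpha>0$ and $\rho\in(0,1)$, the BvM property holds with covariance $\Sigma$. It also holds for any sequence that can be coupled to agree with $(x_t)$ from some finite random time onwards.
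\end{theorem}

For strongly mixing sequences, the two assumptions reduce to the CLT with convergence of variances. They also hold for ergodic sequences that admit an $L^2$ martingale approximation with non-singular covariance, for instance under the condition of \cite{MW}. The last sentence of the theorem allows an aperiodic positive Harris chain to start from any point.

The next result measures how quickly coverage becomes correct. Let $\beta(k)$ be the total variation distance between the joint law of $(x_t)_{t\le0}$ and $(x_t)_{t\ge k}$ and the product of their laws. Let $\zeta_n(u)$ be the posterior $u$-quantile of $p(f)$.

\begin{theorem}\label{thm:rate}
Let $(x_t)$ be stationary and let $q=1$. Suppose that:
\begin{enumerate}
\item $\beta(k)$ decays faster than every power of $k$.
\item $f$ has finite moments of all orders under $p_0$ and under $\nu$.
\item $\sigma^2=\lim_m m^{-1}\E S_m^2$ is positive.
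\end{enumerate}
Then, for every $\epsilon>0$,
\[
\sup_{0<u<1}\big|\PP\big(p_0(f)<\zeta_n(u)\big)-u\big|=O(n^{-1/2+\epsilon}).
\]
\end{theorem}

Assumption (1) covers all functions of geometrically ergodic chains. No Cram\'er condition is imposed, so $f$ may be an indicator. With $\sqrt n$ blocks the variance is estimated only to accuracy $n^{-1/4}$, but the proof shows that this error has no first-order effect on coverage. Berry--Esseen bounds for frequentist studentised means under weak dependence were recently given in \cite{Jirak,CLZ}. The latter also uses Stein's method and a bandwidth of order $\sqrt n$.

\section{Results for Particular Samplers and Integrands}\label{sec:results}

Throughout this section $q=1$.

\subsection{Reversible Samplers}

For a stationary reversible chain and $f\in L^2(p_0)$, the limit $\sigma^2=\lim_m m^{-1}\E S_m^2$ exists in $[0,\infty]$. Leaving aside the degenerate case $\sigma^2=0$, there are only two possibilities.

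\begin{theorem}\label{thm:rev}
Let $(x_t)$ be a stationary, ergodic, reversible Markov chain and let $f\in L^2(p_0)$.
\begin{enumerate}
\item If $0<\sigma^2<\infty$, then the BvM property holds with variance $\sigma^2$.
\item If $\sigma^2=\infty$, then $\Pi_n(|p(f)-p_0(f)|\le M/\sqrt n)\to0$ in probability for every $M$.
\end{enumerate}
\end{theorem}

Brown, Rosenthal and Zhou \cite{BRZ} recently showed that infinite asymptotic variance rules out a root-$n$ CLT for reversible chains. We need this divergence in a particular form, proved in Lemma \ref{lem:div}, which also shows that $S_n/\sqrt n$ is not tight in case (2). Hence the posterior is calibrated whenever the Monte Carlo error is of order $n^{-1/2}$ at all.

For Metropolis--Hastings, repeated values can instead be recorded as holding times.

\begin{corollary}\label{cor:mh}
In case (1), suppose that the chain is of Metropolis--Hastings type, with target and proposal densities relative to a non-atomic $\nu$. Let $(z_i,h_i)$ be the stationary sequence of accepted states and their holding times. Apply the model, without marks, to the first $n$ pairs, replacing $\nu$ by its product with a geometric law of full support. Then the posterior is almost surely unique, and equal-tailed credible intervals for $p(hf)/p(h)$ have asymptotically exact coverage of $p_0(f)$.
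\end{corollary}

\subsection{Finite State Spaces}

On a finite space without marks the Proposition fails. Tours recur, the cuts depend on the data, and $G$ is not identifiable. Calibration nevertheless persists.

\begin{theorem}\label{thm:finite}
Let $\Omega$ be finite, let $\nu$ have full support, and use no marks. Suppose that:
\begin{enumerate}
\item $(x_t)$ is the concatenation of independent tours $V_1,V_2,\dots$, where $V_j\sim G_0$ for $j\ge2$, and $p_0$ is obtained from $G_0$ by Eqn.~\ref{eq:p}.
\item $|V_1|$ and $|V_2|$ have a finite exponential moment.
\item $\sigma^2=\E[V_2(y)^2]/\E|V_2|$ is positive.
\end{enumerate}
Then the BvM property holds with variance $\sigma^2$.
\end{theorem}

Assumptions (1) and (2) cover every irreducible finite Markov chain from any starting point, and every function of one. The proof does not try to recover the true tours. It shows that any segmentation with appreciable posterior probability yields the same variance.

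\subsection{Expensive Integrands}\label{sec:gp}

We now return to the setting of \cite{Oates}, in which $f$ is also unknown. Give $f$ a jointly measurable Gaussian process prior $\mathrm{GP}(0,k)$, independent of $G$, where $k$ is bounded and has reproducing kernel Hilbert space $\mathcal H$. The true integrand $f_0$ is evaluated on a finite set $X'$, chosen as a function of $X$. Let $\varsigma(x)$ be the resulting posterior standard deviation of $f(x)$.

\begin{corollary}\label{cor:gp}
Suppose that $f_0\in\mathcal H$ satisfies the assumptions of Theorem \ref{thm:main}, and that $\sum_{t\le n}\varsigma(x_t)=o_P(\sqrt n)$. Then the posterior of $p(f)$ given $X$ and $f_0(X')$ satisfies Eqn.~\ref{eq:bvm}, with centre $n^{-1}\sum_t f_0(x_t)$ and with the long-run variance of $f_0$.
\end{corollary}

The condition on $\varsigma$ is automatic for the design $X'=X$ used in \cite{Oates}. For the Gaussian kernel on $\Omega=[0,1]^d$, a grid of small spacing $h$ gives $\sup\varsigma\le e^{-c/h}$ \cite[Thm.~11.22]{Wendland}. In that case $O((\log n)^d)$ evaluations give the same limiting posterior as evaluating $f_0$ at every sample.

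\section{Discussion}\label{sec:discussion}

A DP on single states is calibrated for independent samples. We have shown that a DP on tours is calibrated for dependent samples, under assumptions that for reversible chains cannot be weakened. This gives affirmative answers on correlation, dimension and coverage for the problem posed in \cite{Oates}. It does so by changing the prior, and we make no new claim about the mixture posterior studied there.

Three limitations remain. First, the results are asymptotic for a fixed sampler, and no experiments are reported. Second, on a continuous space the block length is determined by $n$ and the prior, and does not adapt to the mixing time. Accurate coverage should be expected only once $\sqrt{n/\vartheta}$ is well above that time. Third, the hyper-parameters are fixed, and the theorems do not cover hyper-priors on $\alpha$ or $\rho$. It would be valuable to find a prior that learns the block length while retaining the generality of Theorem \ref{thm:main}.

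\appendix
\section{Supplemental Text}

Unless stated otherwise, probabilities refer to the joint law in which $X$ has its true distribution and the latent variables are drawn from the posterior. Under the Proposition, the partition is then independent of $X$. Write $Z_j=\sum_{t\in B_j}y_t$. The constants $c,C>0$ may change from line to line.

\subsection{Proof of the Proposition}

With $G$ integrated out, $W_{j+1}$ is a fresh draw from $H$ with probability $\alpha/(\alpha+j)$, and is otherwise a copy of an earlier tour \cite{BM}. Since $\nu$ is non-atomic, almost surely the entries of $X$ are distinct exactly when $W_1,\dots,W_a$ are all fresh. The probability that this happens with a prescribed partition into $k+1$ blocks is
\[
\frac{\alpha^k}{(\alpha+1)_k}\,\rho^k(1-\rho)^{n-1-k}=(1-\rho)^{n-1}\frac{\vartheta^k}{(\alpha+1)_k}.
\]
Given that event, $X$ has law $\nu^{\otimes n}$ whatever the partition. By lack of memory, $R$ is independent and has the stated law. This proves (1)--(3).

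The ratio of consecutive weights in (1) is $\vartheta(n-1-k)/\{(k+1)(k+1+\alpha)\}$. It decreases in $k$, and tends to $u^{-2}$ when $k\sim u\sqrt{\vartheta n}$. The weights therefore decay geometrically outside the range $(1\pm\epsilon/2)\sqrt{\vartheta n}$, which gives the last claim. \qed

\subsection{The Effect of the Dirichlet Weights}

We use two facts about log-concave densities on $\R^d$. Those with identity covariance are bounded by a constant depending only on $d$ \cite{LV}. If a sequence of log-concave densities converges weakly to a law with a density, then it converges in total variation \cite[Prop.~2]{CS}.

\begin{lemma}\label{lem:dir}
For each $n$ let $z_1,\dots,z_a,r\in\R^q$, $l_1,\dots,l_a>0$ and $r'\ge0$ be deterministic, and put $s_n=n^{-1/2}\sum_j z_j$. Suppose that $\Sigma$ is positive definite and
\begin{equation}\label{eq:D}
\begin{gathered}
\frac1n\sum_j z_jz_j^\top\to\Sigma,\qquad \max_j|z_j|+|r|=o(\sqrt n),\qquad s_n=O(1),\\
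\frac1n\sum_j l_j\to1,\qquad \max_j l_j+r'=o(n).
\end{gathered}
\end{equation}
Then $T_n=\sqrt n\,(\sum_jE_jz_j+r)/(\sum_jE_jl_j+r')-s_n$ converges to $\mathrm N(0,\Sigma)$ in total variation.
\end{lemma}

\begin{proof}
Let $N=n^{-1/2}\sum_j(E_j-1)z_j$ and $D=n^{-1}\sum_j(E_j-1)l_j$. By Lyapunov's theorem $N$ converges weakly to $\mathrm N(0,\Sigma)$, and $\operatorname{Var}D\to0$. Linear regression gives $D=b_n^\top N+\epsilon_nD'$, where $b_n\to0$, $\epsilon_n\to0$, and $D'$ is centred, has unit variance and is uncorrelated with $N$. If the residual is zero, take $\epsilon_n=0$ and let $D'$ be an independent standard normal.

The vector $(N,D')$ is an affine image of a log-concave vector, and its covariance has a non-singular limit. Its densities are therefore eventually log-concave, uniformly bounded and tight. Every subsequence thus has a further subsequence that converges in total variation, to a law whose first marginal is $\mathrm N(0,\Sigma)$.

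Now $(T_n,D')=\Psi_n(N,D')$, where
\[
\Psi_n(u,v)=\Big(\frac{s_n+u+o(1)}{1+o(1)+b_n^\top u+\epsilon_nv}-s_n,\ v\Big)
\]
and the $o(1)$ terms are constants. These maps converge to the identity, together with their first derivatives, uniformly on bounded sets. The image under $\Psi_n$ of any fixed absolutely continuous law therefore converges to that law in total variation. (Approximate its density by a continuous one of compact support and change variables.) Hence $(T_n,D')$ has the same subsequential limits as $(N,D')$.
\end{proof}

We apply the lemma to Eqn.~\ref{eq:rep}, with $z_j=W_j(y)$, $l_j=|W_j|$, $r=\Gamma(y)$ and $r'=\Gamma(1)$. The last two are $O_P(1)$. If Eqn.~\ref{eq:D} holds in probability, the conditional total variation distance tends to zero in probability, and so in mean. If also $s_n=S_n/\sqrt n+o_P(1)$, then Eqn.~\ref{eq:bvm} follows by convexity. All these conditions are unaffected if the $z_j$ are changed by vectors $\Delta_j$ with $\sum_j|\Delta_j|=o_P(\sqrt n)$.

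\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:gp}}

The overshoot contributes $O_P(1)$ to the last sum and the last length. It is therefore enough to check Eqn.~\ref{eq:D} for $(Z_j,L_j)$. By the Proposition we may condition on a deterministic sequence $a\sim\sqrt{\vartheta n}$. Put $b=n/a$.

The $L_j$ are exchangeable with mean $b$. For fixed $K$, the vector $(L_1,\dots,L_K)/b$ converges weakly to a vector of independent standard exponentials $e_j$. Assumption (2) gives $\E|S_m|^2\le Cm$, so moving an endpoint by $o(b)$ changes a block sum by $o(\sqrt b)$ in $L^2$. Since the partition is independent of $X$, assumption (1) yields
\[
(L_j/b,\ Z_j/\sqrt b)_{j\le K}\ \Rightarrow\ (e_j,\ \sqrt{e_j}\,N_j)_{j\le K},
\]
where the $N_j\sim\mathrm N(0,\Sigma)$ are independent of each other and of the $e_j$. Moreover $\E L_1/b=1$ and $\E|Z_1|^2/b\to\operatorname{tr}\Sigma$, which are the means of the limits. Hence $(L_1+|Z_1|^2)/b$ is uniformly integrable.

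By exchangeability and stationarity, the law of $K$ consecutive pairs $(L_j,Z_j)$ does not depend on their position. In particular,
\[
\PP\big(\max_j(L_j+|Z_j|^2)>\epsilon n\big)\le a\,\PP\big((L_1+|Z_1|^2)/b>\epsilon a\big)\to0.
\]
Next, write
\[
\frac1n\sum_jZ_jZ_j^\top-\Sigma=\frac1a\sum_j\frac{Z_jZ_j^\top-L_j\Sigma}{b}
\]
and split the sum into groups of $K$ consecutive terms, with fewer than $K$ left over. The triangle inequality and uniform integrability give
\[
\limsup_n\E\Big\|\frac1n\sum_jZ_jZ_j^\top-\Sigma\Big\|\le\frac1K\,\E\Big\|\sum_{j\le K}e_j(N_jN_j^\top-\Sigma)\Big\|\le\frac{C}{\sqrt K}.
\]
As $K$ is arbitrary, Eqn.~\ref{eq:D} holds in probability. Altering finitely many samples changes the $Z_j$ by $O_P(1)$ in total. This proves Theorem \ref{thm:main}.

For Corollary \ref{cor:gp}, note that $f$ remains independent of $G$ and the tours in the posterior. Its posterior mean at $x$ differs from $f_0(x)$ by at most $\|f_0\|_{\mathcal H}\varsigma(x)$, by Cauchy--Schwarz in $\mathcal H$. A posterior draw therefore satisfies
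\[
\E\big[|f(x)-f_0(x)|\ \big|\ X\big]\le(1+\|f_0\|_{\mathcal H})\,\varsigma(x).
\]
Replacing $f_0$ by $f$ thus changes the block sums by $o_P(\sqrt n)$ in total. Since $f_0$ and $\varsigma$ are bounded, the terms from $R$ and $\Gamma$ remain $O_P(1)$. Apply Lemma \ref{lem:dir}, conditioning also on $f$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

Let $U=\Pi_n(p(y)\le0)$. Since $p_0(f)<\zeta_n(u)$ exactly when $U<u$, we must show that $U$ is nearly uniform.

Write $A\prec r$, or $A=O_\prec(r)$, if $\|A\|_{L^k}\le C_{k,\epsilon}n^\epsilon r$ for all $k\ge1$ and $\epsilon>0$, uniformly in any indices. This relation is preserved by sums, products, conditional expectations and maxima of polynomially many terms. Call a quantity \emph{negligible} if it is $O(n^{-D})$ for every $D$. If $A\prec r$, then $\PP(|A|>n^\epsilon r)$ is negligible.

Fix $\delta\in(0,1/20)$ and put $\ell=\lceil n^\delta\rceil$. Suppose that $F_i\prec r_i$ are at most $n$ centred variables, depending on $(x_t)$ over intervals at mutual distance at least $\ell$. Then
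\begin{equation}\label{eq:sep}
\sum_iF_i\prec\Big(\sum_ir_i^2\Big)^{1/2}.
\end{equation}
Indeed, the $F_i$ can be coupled to equal independent copies outside an event of probability at most $n\beta(\ell)$. Apply the Marcinkiewicz--Zygmund inequality to the copies and H\"older's inequality on that event. Splitting indices into residue classes modulo $\ell$, and using that $\delta$ is arbitrary, we obtain for deterministic $c_t$
\begin{equation}\label{eq:lin}
\sum_{t\le n}c_ty_t\prec\Big(\sum_tc_t^2\Big)^{1/2}.
\end{equation}
Finally, variables depending on times separated by a gap $k$ satisfy $|\operatorname{Cov}(A,B)|\le C\beta(k)^{1/2}\|A\|_{L^4}\|B\|_{L^4}$. Applied at the largest gap in each product, this gives $\E S_m^2=\sigma^2m+O(1)$ and $|\E S_m^3|\le Cm$.

\paragraph{Step 1: Block Moments}
Put $w=\lceil\sqrt n\log^2n\rceil$. By the Proposition, $a\le C\sqrt n$ and $\max_jL_j\le w$, except with negligible probability. Fix such a partition. Group the blocks according to the window of length $w$ in which they begin. Each group has total length at most $2w$. For $k=2,3$, its sum of $Z_j^k-\E Z_j^k$ is therefore $O_\prec(w^{k/2})$, by Eqn.~\ref{eq:lin}. Groups whose window indices agree modulo 3 are at distance at least $w$, so Eqn.~\ref{eq:sep} gives $\sum_j(Z_j^k-\E Z_j^k)\prec n^{(k+1)/4}$. On the remaining partitions all moments grow at most polynomially. Hence
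\begin{equation}\label{eq:blocks}
v:=\frac{\sum_jZ_j^2}{\sigma^2n}-1\prec n^{-1/4},\qquad \sum_jZ_j^3\prec n,\qquad\max_jZ_j^2\prec n^{1/2}.
\end{equation}

\paragraph{Step 2: Reduction to a Studentised Sum}
If $\sum_jc_j^2=1$ and $m=\max_jc_j^2$, then
\begin{equation}\label{eq:edge}
\sup_z\Big|\PP\Big(\sum_jc_j(E_j-1)\le z\Big)-\Phi(z)\Big|\le C\Big(\Big|\sum_jc_j^3\Big|+m\Big).
\end{equation}
To see this, assume $m\le1/8$. The characteristic function $\psi(t)$ has modulus $\prod_j(1+c_j^2t^2)^{-1/2}$. By concavity of the logarithm this is at most $(1+t^2/8)^{-4}$, as is $e^{-t^2/2}$. Taylor's theorem gives
\[
|\log\psi(t)+t^2/2|\le\tfrac13|t|^3\Big|\sum_jc_j^3\Big|+\tfrac14mt^4\qquad(t\in\R).
\]
Now use $|e^u-e^{u'}|\le|u-u'|\max(|e^u|,|e^{u'}|)$ and Fourier inversion.

The event $p(y)\le0$ is the event $\sum_j(E_j-1)Z_j\le-S_n-\Lambda$, where $\Lambda=E_aR(y)+\Gamma(y)$. Given $X$ and the partition, $\Lambda$ has a fixed law with all moments finite, so $|\Lambda|\le n^\epsilon$ except with negligible probability. Put $T=S_n/(\sigma\sqrt n)$. On $\{|v|\le1/2\}$, Eqns.~\ref{eq:blocks} and \ref{eq:edge} show that the conditional probability of $p(y)\le0$ is
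\[
\Phi\big(-T/\sqrt{1+v}\big)+O_\prec(n^{-1/2})=\Phi(-T)+\tfrac12T\Phi'(T)v+O_\prec(n^{-1/2}).
\]
The Taylor remainder here is $O(v^2)$, uniformly in $T$. The right-hand expression is also valid on $\{|v|>1/2\}$, where its error is trivially $O(v^2)$.

Let $\bar v=\E[v\mid X]$, so that $\bar v\ge-1$ and $\bar v\prec n^{-1/4}$. Averaging over the partition and expanding once more gives
\[
U=\Phi\Big(-\frac{T}{1+\bar v/2}\Big)+O_\prec(n^{-1/2}).
\]
By monotonicity in $z$, it remains to prove that, uniformly for $|z|\le\log n$ and $\lambda=-z/2$,
\begin{equation}\label{eq:goal}
\PP(T+\lambda\bar v\le z)=\Phi(z)+O(n^{-1/2+\epsilon}).
\end{equation}

\paragraph{Step 3: A Stein Coupling}
Let $\xi_t=y_t/(\sigma\sqrt n)$, and let $\kappa_k$ be the posterior probability that two times at distance $k$ share a block. Then $1+\bar v=\sum_{s,t}\kappa_{|s-t|}\xi_s\xi_t$. We have $\kappa_k\le\E(1-(a-1)/n)^k$, and $\kappa_k-\kappa_{k+1}$ is at most the probability of a cut at a given position. Thus
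\[
\kappa_0=1,\qquad0\le\kappa_k-\kappa_{k+1}\le Cn^{-1/2},\qquad\sum_{k<n}\kappa_k\le C\sqrt n.
\]
Let $I_t=\{s\in\{1,\dots,n\}:|s-t|\le\ell\}$ and define
\[
\chi_t=\xi_t\sum_{s\in I_t}\xi_s,\qquad\eta_t=\lambda\sum_{s\notin I_t}\kappa_{|s-t|}\xi_s,\qquad\eta_t^0=\lambda\sum_s\kappa_{|s-t|}\xi_s.
\]
Clearly $\chi_t\prec\ell/n$. Eqn.~\ref{eq:lin} gives
\[
\eta_t,\ \eta_t^0\prec n^{-1/4},\qquad\eta_t-\eta_t^0\prec\ell n^{-1/2},\qquad\eta_{t+1}^0-\eta_t^0\prec n^{-3/4}.
\]
Eqn.~\ref{eq:sep}, applied to residue classes modulo $3\ell$, gives for every interval $I$
\begin{equation}\label{eq:chi}
\sum_{t\in I}(\chi_t-\E\chi_t)\prec\ell^2|I|^{1/2}/n.
\end{equation}
Put $d=\ell^2n^{-1/2}$. Since $\sum_t\E\chi_t=1+O(1/n)$, we have $\sum_t\chi_t-1\prec d$.

Set $A_t=\xi_t(1+\eta_t)$ and $Y=\sum_tA_t$. As $1-\kappa_k\le C\ell n^{-1/2}$ for $k\le\ell$,
\begin{equation}\label{eq:Y}
T+\lambda\bar v-Y=\lambda\Big(\sum_{|s-t|\le\ell}\kappa_{|s-t|}\xi_s\xi_t-1\Big)\prec d.
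\end{equation}
In particular $Y\prec1$. Let $Y-D_t$ be the value of $Y$ when $\xi_s$ is set to zero for all $s\in I_t$. Then
\[
D_t=\sum_{s\in I_t}\xi_s(1+2\eta_s)+O_\prec(\ell^2/n)\prec\ell n^{-1/2}.
\]
Since $s\in I_t$ exactly when $t\in I_s$,
\[
\tau:=\sum_tA_tD_t=\sum_t\chi_t+3\sum_t\chi_t\eta_t^0+O_\prec(d).
\]

We claim that the second sum is $O_\prec(d)$. The part $\sum_t(\E\chi_t)\eta_t^0$ is a linear form in the $\xi_s$ with coefficients $O(|\lambda|\ell n^{-1/2})$, so Eqn.~\ref{eq:lin} applies. For the centred part, divide $\{1,\dots,n\}$ into $O(\sqrt n)$ intervals of length at most $\sqrt n$. By summation by parts and Eqn.~\ref{eq:chi}, each interval contributes
\[
O_\prec\big(\ell^2n^{-3/4}(n^{-1/4}+\sqrt n\,n^{-3/4})\big)=O_\prec(\ell^2/n).
\]
This proves the claim, and so $\tau-1\prec d$.

\paragraph{Step 4: Normal Approximation}
Let $h$ be absolutely continuous, with $|h|\le1$ and $|h'|\le1$. Both $\eta_t$ and $Y-D_t$ depend only on samples outside $I_t$. The joint law of $x_t$, the samples before $I_t$ and the samples after $I_t$ is within $2\beta(\ell)$ of the product of the three laws. Under that product $A_th(Y-D_t)$ has mean zero, so its true mean is negligible. Therefore
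\[
\E[Yh(Y)]=\sum_t\E\Big[A_t\int_0^{D_t}h'(Y-u)\,\dd u\Big]+O(1/n).
\]
Except with negligible probability, $|A_t|\le\ell n^{-1/2}$ and $|D_t|\le d$ for all $t$, so that $\sum_t|A_tD_t|\le\ell^3$. Also $\E|\tau-1|\le C\ell d$. Hence
\begin{equation}\label{eq:stein}
\big|\E[h'(Y)-Yh(Y)]\big|\le\ell^3\,\E\sup_{|u|\le d}|h'(Y-u)-h'(Y)|+C\ell d.
\end{equation}

Fix $z'\in\R$. First take $h(x)=b\arctan((x-z')/b)$ with $b=4\ell^3d$, which tends to zero. Since $|(\log h')'|\le1/b$, the supremum in Eqn.~\ref{eq:stein} is at most $h'(Y)/(2\ell^3)$. Rearranging gives $\E h'(Y)\le\pi b\,\E|Y|+C\ell d$. As $\E|Y|\le C\ell$,
\[
\PP(|Y-z'|\le d)\le2\,\E h'(Y)\le C\ell^4d.
\]
Next let $h$ be the bounded solution of $h'(x)-xh(x)=1\{x\le z'\}-\Phi(z')$. It satisfies $|h|,|h'|\le1$ \cite[Lemma 2.3]{CGS}. By this equation, the supremum in Eqn.~\ref{eq:stein} is at most $(|Y|+1)d+1\{|Y-z'|\le d\}$. Thus
\[
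\sup_{z'}|\PP(Y\le z')-\Phi(z')|\le C\ell^7d=C\ell^9n^{-1/2}.
\]
Together with Eqn.~\ref{eq:Y}, this proves Eqn.~\ref{eq:goal}, because $\delta$ can be arbitrarily small. \qed

\subsection{Proofs of Theorem \ref{thm:rev} and Corollary \ref{cor:mh}}

Let $P$ be the transition operator on $L^2(p_0)$, and let $\cE(u)=\langle u,(I-P)u\rangle$ be its Dirichlet form. Ergodicity means that $\cE$ vanishes only on constants. By the spectral theorem,
\begin{equation}\label{eq:var}
\sigma^2=2\sup_u\{2p_0(yu)-\cE(u)\}-p_0(y^2),
\end{equation}
where $u$ ranges over bounded real functions. If $\sigma^2<\infty$, the Kipnis--Varadhan theorem \cite{KV} writes $S_m$ as a martingale with stationary ergodic square-integrable increments, plus a remainder that is $o(\sqrt m)$ in $L^2$. The assumptions of Theorem \ref{thm:main} follow, which proves case (1).

\begin{lemma}\label{lem:div}
Suppose that $\sigma^2=\infty$. Let $N$ be independent of the chain, with $\PP(N=k)=\epsilon(1-\epsilon)^{k-1}$ for $k\ge1$. Then $\epsilon S_N^2\to\infty$ in probability as $\epsilon\to0$.
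\end{lemma}

\begin{proof}
Let $J=\sum_{t\le N}e_ty_t$, with independent standard exponentials $e_t$. Fix $s\ne0$ and put $\psi_\epsilon(x)=\E[\exp(is\sqrt\epsilon J)\mid x_1=x]$. Conditioning on the first step gives $(1-is\sqrt\epsilon\,y)\psi_\epsilon=\epsilon+(1-\epsilon)P\psi_\epsilon$, that is,
\[
\epsilon(\psi_\epsilon-1)+(1-\epsilon)(I-P)\psi_\epsilon=is\sqrt\epsilon\,y\,\psi_\epsilon.
\]
Multiply by the conjugate of $\psi_\epsilon$, integrate and take real parts. As $|\psi_\epsilon|\le1$, this gives $(1-\epsilon)\cE(\psi_\epsilon)\le\epsilon$. Multiplying instead by a bounded real $u$, and using Cauchy--Schwarz for $\cE$, gives
\[
|s|\,|p_0(yu\psi_\epsilon)|\le2\sqrt\epsilon\,\|u\|_\infty+\cE(u)^{1/2}.
\]
Any weak $L^2$ limit point of $\psi_\epsilon$ has zero Dirichlet form, so it is a constant $\psi_0$. It satisfies $|s\psi_0|\,|p_0(yu)|\le\cE(u)^{1/2}$ for all $u$. If $\psi_0\ne0$, then Eqn.~\ref{eq:var} would be finite. Hence $\E\exp(is\sqrt\epsilon J)=p_0(\psi_\epsilon)\to0$.

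Integrating over $s$ against the standard normal density gives $\E\exp(-\epsilon J^2/2)\to0$. So $\epsilon J^2\to\infty$ in probability. Finally, $\epsilon\,\E(J-S_N)^2=p_0(y^2)$ is bounded.
\end{proof}

For case (2), condition on $a\sim\sqrt{\vartheta n}$ and put $\epsilon=(a-2)/n$. For large $n$,
\[
\PP(L_j=k)\le\frac{a-1}{n-1}(1-\epsilon)^{k-1}\le2\epsilon(1-\epsilon)^{k-1}.
\]
By Lemma \ref{lem:div}, for each $K$ the expected proportion of blocks with $Z_j^2\le Kn/a$ tends to zero. Thus $Q=\sum_{j<a}Z_j^2$ satisfies $Q/n\to\infty$ in probability. Given everything except $E_1,\dots,E_{a-1}$, the numerator of $p(y)$ in Eqn.~\ref{eq:rep} is log-concave with variance $Q$, so its density is at most $CQ^{-1/2}$. For every $K$, it therefore lies in $[-K\sqrt n,K\sqrt n]$ with probability tending to zero. The denominator is $O_P(n)$, and the theorem follows.

For Corollary \ref{cor:mh} we use a standard calculation for the chain of accepted states; compare \cite{DPDK}. Let $r(z)$ be the acceptance probability from $z$, which is positive almost everywhere by ergodicity, and let $\bar r=p_0(r)$. The accepted states form an ergodic reversible chain with invariant law $\tilde p=rp_0/\bar r$ and Dirichlet form $\cE/\bar r$. Given these states, the $h_i$ are independent geometric variables with means $1/r(z_i)$. The pairs are therefore also an ergodic reversible chain. Their law has a density with respect to the product of the base distributions, so the posterior is almost surely unique and is given by the Proposition.

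Since $\tilde p(uy/r)=p_0(uy)/\bar r$, the supremum in Eqn.~\ref{eq:var} for the function $y/r$ of the accepted chain is $1/\bar r$ times that for $y$. It is finite, which forces $y/r\in L^2(\tilde p)$, because a Dirichlet form is at most twice the squared norm. The function $g(z,h)=h\,y(z)$ has conditional mean $y/r$ and conditional variance $y^2(1-r)/r^2$. It is thus centred and square-integrable, with asymptotic variance
\[
\frac{\sigma^2+p_0(y^2)}{\bar r}-\tilde p\Big(\frac{y^2}{r^2}\Big)+\tilde p\Big(\frac{y^2(1-r)}{r^2}\Big)=\frac{\sigma^2}{\bar r}.
\]
By case (1), $\Pi_n(p(g)\le0)$ is asymptotically uniform. This is the posterior probability that $p(hf)/p(h)\le p_0(f)$. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

The CLT for regenerative sequences gives $S_n/\sqrt n\Rightarrow\mathrm N(0,\sigma^2)$. We verify Eqn.~\ref{eq:D} for the posterior tours. Let $\mathbb M$ be the joint prior law of $G$ and $(W_j)$. Let $m$ and $m_0$ be the mass functions of $X$ under $\mathbb M$ and under the truth.

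\paragraph{Step 1: Events of Small Prior Probability}
Consider a sequence of $n$ tours in which $w$ occurs $n_w$ times. Its probability under $\mathbb M$ is at least $\prod_w\alpha H(w)(n_w-1)!/(\alpha)_n$, the product being over tours that occur. Its true probability is at most $\prod_wn_w!/(n-1)!$, since all orderings of $V_2,\dots,V_n$ are equally likely. As $\log(1/H(w))\le C|w|$, the log-ratio of the true probability to the prior probability is at most
\[
C\sum_{w:\,n_w>0}(\log n+|w|).
\]
At most $2\sqrt n$ different tours have length at most $\log n/(2\log|\Omega|)$. By assumption (2), longer tours contribute $O(n^{1-c})$ in expectation. Since $X$ is a function of the first $n$ tours, $\mathrm{KL}(m_0\,\|\,m)=o(n^\gamma)$ for some $\gamma\in(0,1)$.

The positive part of $\log(m_0/m)$ has mean at most $\mathrm{KL}+1$. So the event $F=\{m(X)\ge e^{-n^\gamma}m_0(X)\}$ has probability tending to one. For any event $A$ concerning $G$ and $(W_j)$, Bayes' rule gives the familiar bound
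\begin{equation}\label{eq:small}
\E[\Pi_n(A)\,1_F]\le e^{n^\gamma}\,\mathbb M(A).
\end{equation}

\paragraph{Step 2: Three Such Events}
Fix $\delta>0$ with $18\delta<1-\gamma$. Put $\ell=\lceil n^\delta\rceil$ and $N=n/\ell^4$. Call a tour \emph{long} if its length exceeds $\ell$. Divide $\{1,\dots,n\}$ into consecutive \emph{batches} of length $\ell^3$, the last possibly shorter, and assign each tour to the batch in which it begins. Write $i\sim j$ if tours $i$ and $j$ share a batch. Define
\[
\tilde Z_j=W_j(y)\,1\{|W_j|\le\ell\},\qquad\mu=\int w(y)\,1\{|w|\le\ell\}\,G(\dd w),
\]
\[
A_1=\sum_{j\le a}(\tilde Z_j-\mu),\qquad A_2=\sum_{j\le a}(\tilde Z_j-\mu)\sum_{i<j,\ i\sim j}(\tilde Z_i-\mu).
\]
The starting time of a tour is determined by the earlier tours. Under $\mathbb M$, and given $G$, both sums are therefore martingales with at most $n$ increments, each bounded by $C\ell^5$. Azuma's inequality gives $\mathbb M(|A_k|>N)\le2\exp(-cn/\ell^{18})$ for $k=1,2$.

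In the urn scheme, the distinct values among $W_1,\dots,W_n$ are contained in a list of $n$ independent draws from $H$. For small $s>0$,
\[
\Big(\int\exp\big(s|w|\,1\{|w|>\ell\}\big)\,H(\dd w)\Big)^n\le(1+Ce^{-c\ell})^n\le2
\]
for large $n$. So the distinct long tours among them have total length above $N$ with prior probability at most $2e^{-sN}$. By Eqn.~\ref{eq:small}, we may assume that none of these three events occurs.

\paragraph{Step 3: Properties of the Data}
Let $Y_i^0$ be the sum of $y_t$ over batch $i$. We need three facts, of which the first two hold with probability tending to one:
\begin{enumerate}
\item[(a)] $|\sum_{t\in I}y_t|\le C|I|^{1/2}\log n$ for every interval $I\subseteq\{1,\dots,n\}$.
\item[(b)] No string of length $\ell$ occurs at two disjoint places in $X$.
\item[(c)] $n^{-1}\sum_i(Y_i^0)^2\to\sigma^2$ in probability.
\end{enumerate}
With probability tending to one, $V_1,\dots,V_n$ all have length at most $C\log n$. Fact (a) then follows from Bernstein's inequality for the centred variables $V_j(y)$, $j\ge2$, and a union bound over runs of consecutive tours.

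For (b), note that $G_0$ charges two tours with $ww'\ne w'w$. Otherwise any two of its tours would be powers of a common string, since commuting strings have this form. Then $w(y)/|w|$ would be constant, hence zero, contradicting $\sigma^2>0$. Now fix two starting positions, and condition on the true tours up to the one that covers the later position. This determines the earlier string, which we extend arbitrarily. Each subsequent pair of true tours disagrees with it with conditional probability at least $G_0(w)G_0(w')$. When all tours have length at most $C\log n$, a repetition requires $c\ell/\log n$ agreeing pairs in succession. A union bound over the $n^2$ pairs of positions proves (b).

For (c), $Y_i^0$ differs by $O(\log n)$ from the sum of $V_j(y)$ over the true tours with $j\ge2$ that begin in batch $i$. These differences have total square $o(n)$. On squaring the tour sums, the diagonal terms give $\sigma^2n+o_P(n)$ by the law of large numbers. The cross terms form a martingale whose variance is $O(n\ell^3)=o(n^2)$, by Doob's inequality within each batch.

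\paragraph{Step 4: Conclusion}
By (b), the long tours among $W_1,\dots,W_{a-1}$ are distinct. All long tours up to $W_a$ therefore have total length at most $2N$. It follows that $a\ge n/(2\ell)$. It also follows, using (a), that $\sum_j\tilde Z_j=S_n+O(N)=O(N)$. Since $|A_1|\le N$, we obtain $|\mu|=O(N/a)=O(\ell^{-3})$.

Let $Y_i$ be the sum of $\tilde Z_j-\mu$ over the tours assigned to batch $i$. Let $g_i\le\ell^3$ be the number of times in that batch that are covered by long tours. Then $|Y_i-Y_i^0|\le C(\ell+g_i)$, and so
\[
\sum_i(Y_i-Y_i^0)^2\le C(n/\ell+\ell^3N)=o(n).
\]
Moreover $\sum_iY_i^2=\sum_j(\tilde Z_j-\mu)^2+2A_2$, where $A_2=o(n)$ and $a\mu^2=o(n)$. By (c), $n^{-1}\sum_j\tilde Z_j^2\to\sigma^2$ in probability.

It remains to restore the long tours. Each of $W_1,\dots,W_{a-1}$ is a substring of $X$, and so is $W_a$ if the urn copied it from an earlier tour. For such tours, (a) gives $W_j(y)^2\le C|W_j|\log^2n$, and the same bound holds for their substrings. If $W_a$ is a fresh draw, its observed part obeys this bound. Its overshoot then has the law in part (3) of the Proposition, by lack of memory, and contributes $O_P(1)$. Hence the long tours add $O_P(N\log^2n)=o_P(n)$ to $\sum_jW_j(y)^2$, and $R(y)=o_P(\sqrt n)$. Every tour has length at most $2N+\ell=o(n)$. Thus Eqn.~\ref{eq:D} holds in probability, and Lemma \ref{lem:dir} completes the proof. \qed

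\end{document}
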